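\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bu}{\mathbf u}
\newcommand{\bU}{\mathbf U}
\newcommand{\bH}{\mathbf H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title[Magnetoelastic bodies]{Magnetoelastic bodies: Local wellposedness without dissipation}
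\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Brown--Tiersten equations for a bounded ferromagnetic body at finite strain are locally well-posed, with a free or clamped boundary and with the demagnetizing field. Neither viscosity, Gilbert damping, higher deformation gradients nor small data are required. The only structural hypothesis is a G{\aa}rding inequality for the second variation of the energy at the initial state. For the usual exchange energy it is necessary for the linear energy estimate, and it holds automatically for a clamped strongly elliptic body. We also obtain a breakdown criterion and the vanishing damping limit.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a smooth bounded domain, occupied by a body with positive mass density $\rho\in C^\infty(\overline\Omega)$. The body is held in a smooth position $y_\Gamma$ on a union $\Gamma$ of components of $\partial\Omega$, and the rest of its boundary is free. Both $\Gamma=\emptyset$ and $\Gamma=\partial\Omega$ are allowed. A \emph{configuration} is a pair $u=(y,m)\in H^4(\Omega;\R^3\times\R^3)$ such that $y$ is an orientation preserving $C^1$ embedding of $\overline\Omega$, $y=y_\Gamma$ on $\Gamma$, and $|m|=1$. Here $y$ is the deformation and $m$ is the magnetic moment per unit mass. The energy is
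\begin{equation}\label{energy}
E(u)=\int_\Omega W(x,y,m,\nabla y,\nabla m)\,dx+\mu S(u),\qquad S(u)=\frac12\int_{\R^3}|\nabla\varphi|^2\,dz,
\end{equation}
where $\mu\ge0$ and $W(x,y,m,P,G)$ is smooth for $x\in\overline\Omega$ and $\det P>0$. The potential $\varphi\in\dot H^1(\R^3)$ of the demagnetizing field $\mathsf h=-\nabla\varphi$ is defined by
\begin{equation}\label{potential}
\int_{\R^3}\nabla\varphi\cdot\nabla\psi\,dz=\int_\Omega\rho\, m\cdot(\nabla\psi)\circ y\,dx\qquad\text{for all }\psi\in\dot H^1(\R^3).
\end{equation}
The function $W$ may contain elastic, magnetostrictive, anisotropy, exchange, Dzyaloshinskii--Moriya and Zeeman terms.

Put $V=\{\zeta=(\xi,\eta)\in H^1(\Omega;\R^3\times\R^3):\xi=0\text{ on }\Gamma\}$. With a Gilbert constant $\alpha\ge0$, the equations of motion are
\begin{equation}\label{motion}
\int_\Omega\rho\,y_{tt}\cdot\xi+\rho\,(\alpha m_t+m\times m_t)\cdot\eta\,dx+DE(u)\zeta=0
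\qquad\text{for all }\zeta\in V\text{ with }\eta\cdot m=0.
\end{equation}
For $\alpha=0$ this is the conservative theory of Tiersten \cite{Tiersten} and Brown \cite{Brown}. In strong form it reads
\begin{align*}
\rho\,y_{tt}&=\di W_P-W_y+\mu\rho\,(\nabla\mathsf h\circ y)\,m,\\
m_t-\alpha\,m\times m_t&=-m\times\big(\rho^{-1}(\di W_G-W_m)+\mu\,\mathsf h\circ y\big).
\end{align*}
The natural boundary conditions are $m\times W_G\nu=0$ on $\partial\Omega$ and $W_P\nu=\frac\mu2\mathsf M_n^2(\cof\nabla y)\nu$ on $\partial\Omega\setminus\Gamma$. Here $\nu$ is the outer normal, and $\mathsf M_n$ is the component of $\rho m/\det\nabla y$ normal to the deformed boundary.

Each of the two equations has a local theory of its own. For nonlinear elastodynamics in bounded domains we refer to Dafermos and Hrusa \cite{DH}, Kato \cite{Kato}, Shibata and Nakamura \cite{SN}, and Koch \cite{Koch}. The undamped Landau--Lifshitz equation was solved on $\R^n$ by Sulem, Sulem and Bardos \cite{SSB}, and in a rigid bounded body by Chen and Wang \cite{CW}.

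Work on the coupled dynamics has mostly concerned simplified or regularized models. Weak solutions at small strain were constructed in \cite{CEF}. At finite strain, Roub\'{\i}\v{c}ek and Tomassetti \cite{RT} obtain weak solutions for an energy with higher deformation gradients. Bene\v{s}ov\'a, Ne\v{c}asov\'a, Scherz and Schl\"omerkemper \cite{BNSS} treat a moving body with its demagnetizing field, but with viscosity, second gradients, no inertia, and a gradient flow for $m$. They discuss inertia and Landau--Lifshitz dynamics as possible extensions. Viscous and damped Eulerian models on a fixed domain are studied in \cite{BFLS,KKS,JLL} and, in the compressible case, in \cite{GJLLZ,LWY}. Closest to our result are two papers on the inviscid and undamped Eulerian model. Hao, Huang, Jiang and Zhao \cite{HHJZ} prove global existence for small data on $\R^3$, and Huang and Liu \cite{HL} prove local wellposedness for large data. To our knowledge, existence of solutions to \eqref{motion} for a bounded body has remained open, even for $\alpha>0$ and $\mu=0$.

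We solve this problem under the following hypothesis. Let $\|\cdot\|_j$ be the norm of $H^j(\Omega)$. A configuration $u$ is called \emph{stable} if there are $c>0$ and $K\ge0$ such that
\begin{equation}\label{stable}
D^2E(u)[\zeta,\zeta]\ge c\|\zeta\|_1^2-K\|\zeta\|_0^2\qquad\text{for all }\zeta\in V\text{ with }\eta\cdot m=0.
\end{equation}
This condition only concerns short waves, and $u$ may be far from any equilibrium. We use the norms
\[
|u|_k(t)=\sum_{j=0}^{k-1}\|\partial_t^ju(t)\|_{k-j}+\|\partial_t^ky(t)\|_0,
\]
and $\cX^k(T)$ is the space of all $u$ for which these derivatives are continuous on $[0,T]$ in the indicated spaces. From $(y_0,y_1,m_0)=(y,y_t,m)|_{t=0}$ the equations determine formal values $u_j=(y_j,m_j)$ of $\partial_t^ju(0)$. We call
\[
\bu=(u_0,\dots,u_{k-1},y_k)\in H^k\times\dots\times H^1\times L^2
\]
a \emph{datum of order $k$} if it has this regularity and satisfies the compatibility conditions \eqref{compat} below. These requirements are necessary for a solution in $\cX^k(T)$.

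\begin{Th}\label{main}
Let $\alpha,\mu\ge0$, let $k\ge5$ be an integer, and let $\bu$ be a datum of order $k$ such that $u_0$ is stable.
\begin{itemize}
\item[(a)] There are a maximal time $T_m\in(0,\infty]$ and a solution $u$ of \eqref{motion} on $[0,T_m)$ with this datum, such that each $u(t)$ is a stable configuration and $u\in\cX^k(T)$ for $T<T_m$. The solution is unique in $\cX^5(T)$.
\item[(b)] Let $(\alpha^i,\mu^i)\to(\alpha,\mu)$ in $[0,\infty)^2$, and let $\bu^i\to\bu$ be data of order $k$ for these parameters. If $T<T_m$, then the corresponding solutions exist on $[0,T]$ for large $i$ and converge to $u$ in $\cX^k(T)$.
\item[(c)] If $T_m<\infty$, then either $\sup_{t<T_m}|u|_5(t)=\infty$, or $u(t)$ has a limit in $H^4$ as $t\to T_m$ which is not a stable configuration.
\end{itemize}
In particular, $T_m$ does not depend on $k$, and data of every order give solutions in $C^\infty(\overline\Omega\times[0,T_m))$.
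\end{Th}

The second alternative in (c) means self-contact, degeneration of $\det\nabla y$, or loss of \eqref{stable}. Part (b) includes the limit of vanishing Gilbert damping. The hypothesis can be checked for the usual energies
\begin{equation}\label{standard}
W=W_0(x,y,m,P)+\frac\kappa2|GP^{-1}|^2\det P,\qquad\kappa>0,
\end{equation}
whose last term gives the Dirichlet integral of $m\circ y^{-1}$ over the deformed body.

\begin{Prop}\label{examples}
Let $W$ be given by \eqref{standard} and let $u\in H^5$ be a configuration.
\begin{itemize}
\item[(a)] If $\Gamma=\partial\Omega$ and $\partial_P^2W_0[a\otimes b,a\otimes b]>0$ for $a,b\neq0$, then $u$ is stable for all $\kappa>0$ and $\mu\ge0$.
\item[(b)] For arbitrary $\Gamma$, suppose that $\int_\Omega\partial_P^2W_0[\nabla\xi,\nabla\xi]\,dx\ge c_0\|\xi\|_1^2-K_0\|\xi\|_0^2$ at $u$ for all $(\xi,0)\in V$. Then $u$ is stable if $c_0>C(u)(\kappa+\mu)$, where $C(u)$ is independent of $W_0$, $\kappa$ and $\mu$.
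\end{itemize}
\end{Prop}

For these energies, Proposition \ref{necessity} shows that \eqref{stable} is equivalent to the energy estimate for the linear problem with frozen coefficients. We make no claim of nonlinear illposedness when it fails. Data of order $k$, including large ones, are constructed in Appendix \ref{app-data}.

The main difficulty is a loss of derivatives. The momentum equation contains $\nabla^2m$ and the Landau--Lifshitz equation contains $\nabla^2y$, and the energy estimates for the separate equations control neither term. Moreover, the nonlocal force $DS(u)$ is of the same order as the elastic one, also on the free boundary. We therefore keep the second variation together as one symmetric operator and differentiate only in time. Spatial regularity comes from an overdetermined transmission problem on $\R^3$. The scheme of time differentiation and elliptic regularity goes back to \cite{DH,Kato}. Here it has to accommodate a field without inertia or damping. As in other geometric evolution problems, see for instance \cite[Section 3]{HLSS}, we solve an unconstrained equation and recover the constraint from an energy identity for the distance to the target.

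Section \ref{prelim} introduces the unconstrained equation and states two lemmas on the energy, which are proved in Appendix \ref{app-energy}. The linear problem is solved in Section \ref{linear} and estimated in Section \ref{apriori}. Existence and the breakdown criterion follow in Section \ref{proof}, uniqueness in Section \ref{unique}, and continuous dependence in Section \ref{cont}. Appendix \ref{app-stable} treats condition \eqref{stable}.

\section{Notation and preliminaries}\label{prelim}

Primes and superscripts $(j)$ denote time derivatives, and $D$ denotes derivatives with respect to $u$. All Sobolev indices are integers. We often use the product rule
\begin{equation}\label{product}
H^{\sigma-a}\cdot H^{\sigma-b}\subset H^{\sigma-a-b}\qquad(\sigma\ge2,\ a,b\ge0,\ a+b\le\sigma).
\end{equation}
For $j\ge1$ let $V^j=V\cap H^j$. Let $Y^j\subset V'$ consist of the functionals
\[
\zeta\mapsto\int_\Omega f_0\cdot\zeta+f_1:\nabla\zeta\,dx,\qquad f_0,f_1\in H^{j-1}(\Omega),
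\]
with the quotient norm. Then $Y^1=V'$. Solving the Neumann problem for $1-\Delta$ shows that $H^{j-2}\subset Y^j$ for $j\ge2$. We also put $V_m=\{0\}\times H^1(\Omega;\R^3)\subset V$.

To remove the constraint, for $m\ne0$ we write $\omega=m/|m|$ and $\eta^\top=\eta-(\omega\cdot\eta)\omega$, and define
\begin{gather*}
\tilde E(y,m)=E(y,\omega)+\frac12\int_\Omega\big|\nabla|m|\big|^2dx,\qquad\cF=D\tilde E,\qquad M\zeta=(\rho\xi,0),\\
B(u)\zeta=\big(0,\ \rho|m|^{-2}(\alpha\eta^\top+\omega\times\eta)+\rho(\omega\cdot\eta)\omega\big).
\end{gather*}
The matrix acting on $\eta$ is invertible and has nonnegative symmetric part, also for $\alpha=0$. We study
\begin{equation}\label{ext}
Mu''+B(u)u'+\cF(u)=0\qquad\text{in }V'.
\end{equation}
Test \eqref{ext} with $(\xi,|m|\eta)$, where $\eta\cdot\omega=0$, and with $(0,\theta\omega)$. This shows that \eqref{ext} is equivalent to \eqref{motion} for $(y,\omega)$ together with
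\begin{equation}\label{heat}
\int_\Omega\rho\,\theta\,\partial_t|m|+\nabla|m|\cdot\nabla\theta\,dx=0\qquad\text{for all }\theta\in H^1(\Omega).
\end{equation}
The choice $\theta=|m|-1$ shows that $|m|=1$ persists. Hence \eqref{motion} and \eqref{ext} have the same solutions when $|m_0|=1$.

\begin{Lemma}\label{smooth}
Every configuration $u_*$ is the center of an open ball $\cO\subset u_*+V^4$ on which $y$ is an orientation preserving embedding, $|m|\ge\frac12$, and $E$ and $\tilde E$ are smooth. The map $\cF:\cO\cap H^l\to Y^l$ is smooth for $l\ge4$. If $l\ge3$, $u\in\cO\cap H^l$, $a_i\ge0$ and $a_1+\dots+a_r\le a\le l-1$, then
\begin{equation}\label{multi}
\|D^r\cF(u)[w_1,\dots,w_r]\|_{Y^{l-a}}\le C(\|u\|_l)\prod_{i=1}^r\|w_i\|_{l-a_i}.
\end{equation}
The same statements hold for $DE$ in place of $\cF$.
\end{Lemma}

We extend these multilinear maps by density. In particular, $D\cF(u):V\to V'$ is bounded and symmetric. By mollification in time, the chain rule holds whenever all resulting terms are controlled by \eqref{multi}.

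\begin{Lemma}\label{elliptic}
A configuration $u_*$ is stable if and only if, for some $c>0$ and $K\ge0$,
\begin{equation}\label{garding}
\la D\cF(u)\zeta,\zeta\ra\ge c\|\zeta\|_1^2-K\|\zeta\|_0^2\qquad\text{for all }\zeta\in V
\end{equation}
holds at $u=u_*$. In this case we can shrink $\cO$ so that \eqref{garding} holds uniformly on $\cO$, and the following is true for $l\ge4$ and $u\in\cO\cap H^l$.
\begin{itemize}
\item[(a)] If $w\in V$ and $D\cF(u)w\in Y^j$ with $1\le j\le l$, then $w\in V^j$ and
\[
\|w\|_j\le C(\|u\|_l)\big(\|D\cF(u)w\|_{Y^j}+\|w\|_1\big).
\]
\item[(b)] If $\cF(u)\in Y^{l+1}$, then $u\in H^{l+1}$ and $\|u\|_{l+1}\le C(\|u\|_l)(1+\|\cF(u)\|_{Y^{l+1}})$. On bounded subsets of $\cO\cap H^{l+1}$ we have
\[
\|u-\tilde u\|_{l+1}\lesssim\|\cF(u)-\cF(\tilde u)\|_{Y^{l+1}}+\|u-\tilde u\|_l.
\]
\end{itemize}
\end{Lemma}

The maps $B$ and $\cF$ are affine in $\alpha$ and $\mu$, respectively. All constants here and in Sections \ref{linear} and \ref{apriori} are uniform under small changes of these parameters.

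Finally, let $u_0\in H^k$ be a configuration, $u_j\in V^{k-j}$ for $1\le j\le k-1$, and $y_k\in L^2$. Differentiate the left-hand side of \eqref{ext} formally $j$ times and replace each $u^{(i)}$ by $u_i$. For $j\le k-2$, this gives an element $G_j(\bu)\in Y^{k-j}$ by \eqref{product} and \eqref{multi}. The compatibility conditions are
\begin{equation}\label{compat}
G_j(\bu)=0\quad\text{in }V',\qquad0\le j\le k-2.
\end{equation}
The interior part of $G_j=0$ determines $y_{j+2}$ and $m_{j+1}$ from the preceding terms. Its boundary part is the $j$-th time derivative of the natural boundary conditions.

\section{Existence for the linear problem}\label{linear}

Let $T\le1$ and $L=M\partial_t^2+B(t)\partial_t+A(t)$. We assume that $A\in C^1([0,T];\mathcal L(V,V'))$ is symmetric and satisfies the inequality \eqref{garding} uniformly. We also assume that $B\zeta=(0,\beta\eta)$, where $\beta,\beta^{-1}\in C^1([0,T];W^{1,\infty})$ and $\beta\eta\cdot\eta\ge0$. Solutions $p=(\xi,\eta)$ of linear problems take values in $V$, and $Bp'$ means $(Bp)'-B'p$. The space $\cR(t)$ of right-hand sides consists of the sums $h=f+g$ with $f\in W^{1,1}(0,t;V')$ and $g\in L^1(0,t;V_m)$. Its norm is
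\[
\|h\|_{\cR(t)}=\inf_{h=f+g}\Big(\|f(0)\|_{V'}+\int_0^t\|f'\|_{V'}+\|g\|_1\,ds\Big).
\]

\begin{Lemma}\label{basic}
Let $h\in\cR(T)$, $p_0\in V$ and $\xi_1\in L^2$.
\begin{itemize}
\item[(a)] There is a unique $p\in\cX^1(T)$ with $Lp=h$, $p(0)=p_0$ and $\xi'(0)=\xi_1$. It satisfies
\begin{equation}\label{basic-est}
|p|_1(t)\le C_0e^{C_1t}\big(|p|_1(0)+\|h\|_{\cR(t)}\big),
\end{equation}
where $C_0$ does not depend on the bounds for $A'$ and $B'$.
\item[(b)] Existence and uniqueness also hold for $Lp+\cK p=h$ if $\cK$ is linear and satisfies $\|\cK p\|_{\cR(t)}\lesssim|p|_1(0)+\int_0^t|p|_1\,ds$ for $t\le T$.
\item[(c)] For $p$ as in (a) and $T'<T$, there are $p_\delta\in C^\infty([0,T'];V)$ with $p_\delta\to p$ in $\cX^1(T')$ and $Lp_\delta\to h$ in $\cR(T')$.
\end{itemize}
\end{Lemma}

\begin{proof}
First let $K=0$ in \eqref{garding}. For $g=(0,g_m)$, the function $q=(0,\int_0^t\beta^{-1}g_m\,ds)$ satisfies $Lq=g+Aq$, and $Aq\in W^{1,1}(0,T;V')$. Subtracting $q$ reduces existence and \eqref{basic-est} to the case $g=0$. Put $e=\la Mp',p'\ra+\la Ap,p\ra$. If $p\in W^{1,1}(0,T;V)$ and $\xi\in C^2([0,T];L^2)$, testing with $p'$ gives
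\begin{equation}\label{e-ineq}
\Big[e-2\la f,p\ra\Big]_0^t\le\int_0^t\la A'p,p\ra-2\la f',p\ra\,ds.
\end{equation}
Gronwall's lemma yields \eqref{basic-est} for such $p$.

For existence, we solve the $N$-dimensional Galerkin system with $M$ replaced by $M+\frac1N$, where $p_N(0)\to p_0$ in $V$ and $p_N'(0)\to(\xi_1,0)$ in $L^2$. By the analogue of \eqref{e-ineq}, a weak limit $p$ solves the initial value problem, and $(p,\xi')$ is bounded in $V\times L^2$. The equation bounds $(\xi'',\eta')$ in $V'$, so $(p,\xi')$ is weakly continuous. Passing to the limit in \eqref{e-ineq} gives $\limsup_{t\to0}e(t)\le e(0)$. Thus $(p,\xi')$ is strongly continuous at $t=0$.

Let $J_\delta$ be a mollifier in time which only uses past values, and let $p_\delta=J_\delta p$. Then
\[
Lp_\delta=J_\delta h+[A,J_\delta]p+[B,J_\delta]p'.
\]
On $[t_0,T]$ with $t_0>0$, Friedrichs' lemma shows that the first commutator tends to zero in $W^{1,1}(V')$ and the second in $L^1(V_m)$. Choose for $t_0$ a Lebesgue point of $(p,\xi')$. Applying \eqref{basic-est} to differences, we see that $(p_\delta,\xi_\delta')$ converges uniformly on $[t_0,T]$ in $V\times L^2$. Hence $p\in\cX^1(T)$. The same argument, followed by $t_0\to0$, gives \eqref{basic-est} for every solution in $\cX^1(T)$, and therefore uniqueness. A mollifier which only uses future values gives (c). Part (b) follows from (a) by Picard iteration and Gronwall's lemma.

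For general $K$, write $L=(L+K)-K$. The operator $p\mapsto K(\xi,0)+K(0,\eta)$ is of the type allowed in (b), with the first summand as $f$ and the second as $g$. So all assertions carry over.
\end{proof}

We now fix a stable $u_*$, the ball $\cO$ of Lemma \ref{elliptic}, and a datum $\bu$ of order $k\ge5$ with $u_0$ in the concentric ball $\frac12\cO$ of half the radius. Put $n=k-1\ge4$. Our unknown will be $v=u'$. Let $\cB_R(T)$ be the set of all $\bar v:[0,T]\to V$ with
\[
\sum_{j=0}^{n-1}\|\bar v^{(j)}(t)\|_{n-j}\le R\quad\text{for a.e.\ }t,\qquad\bar v^{(j)}(0)=u_{j+1}\quad(0\le j\le n-2).
\]
By weak compactness, this set is complete in the metric of $C([0,T];V)$. It is nonempty once $R$ exceeds a fixed multiple of the norm of $\bu$. To see this, extend the $u_j$ to $\R^3$, take a cutoff $\chi$ equal to $1$ near $0$, and form $\sum_{j\le n-2}\frac{t^j}{j!}\chi(t\sqrt{1-\Delta})u_{j+1}$. Then restrict to $\Omega$ and apply the orthogonal projection $H^1\to V$, which is bounded on each $H^j$, $j\ge1$.

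For $\bar v\in\cB_R(T)$ we set $\bar u=u_0+\int_0^t\bar v\,ds$, $A=D\cF(\bar u)$ and $B=B(\bar u)$. We take $TR\le1$ so small that $\bar u$ stays in $\cO$. For $q\ge1$, the operator $A^{(q)}$ is a sum of terms $D^{r+1}\cF(\bar u)[\bar v^{(i_1)},\dots,\bar v^{(i_r)},\cdot\,]$ with $i_1+\dots+i_r\le q-1$. Consequently
\begin{align}
\|A^{(q)}w\|_{Y^j}&\le C_R\|w\|_{q+j-1}&&(q,j\ge1,\ q+j\le n+1),\label{A1}\\
\|A^{(q)}w\|_{V'}&\le C_R\|w\|_{q-1}&&(2\le q\le n),\label{A2}\\
\|B^{(q)}\|_{n+1-q}&\le C_R&&(1\le q\le n).\label{B1}
\end{align}
Indeed, \eqref{A1} is \eqref{multi} with $l=n$, and \eqref{B1} follows from \eqref{product}. For \eqref{A2} we use \eqref{multi} with $l=n-1$ and $\sum_s\max(i_s-1,0)\le q-2$. Moreover, $\bar v^{(i)}$ is continuous in $H^{n-1-i}$ for $i\le n-2$. So the operators in \eqref{A1} are continuous in $t$ if $q+j\le n$, and $B^{(q)}$ is continuous in $H^{n-q}$ if $q\le n-1$.

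By Lemma \ref{basic}(b), there is a unique solution $v=\cS\bar v\in\cX^1(T)$ of
\begin{equation}\label{iter}
Mv''+(Bv)'+Av=0,\qquad v(0)=u_1,\quad Mv'(0)=Mu_2.
\end{equation}
Its formal time derivatives satisfy
\begin{equation}\label{diff}
\begin{gathered}
Lv^{(j)}=-f_j-g_j,\\
f_j=\sum_{q=1}^j\binom jqA^{(q)}v^{(j-q)},\qquad g_j=\sum_{q=1}^{j+1}\binom{j+1}qB^{(q)}v^{(j+1-q)}.
\end{gathered}
\end{equation}
If $j\le n-2$, $t=0$ and each $v^{(i)}$ is replaced by $u_{i+1}$, then \eqref{diff} becomes the condition $G_{j+1}(\bu)=0$.

\begin{Prop}\label{regular}
We have $v\in\cX^n(T)$, $v^{(j)}(0)=u_{j+1}$ for $j\le n-1$, and $Mv^{(n)}(0)=(\rho y_k,0)$.
\end{Prop}

\begin{proof}
Suppose that $v\in\cX^l(T)$ for some $1\le l\le n-1$, with the corresponding initial values. Put $z=v^{(l-1)}\in\cX^1(T)$ and
\[
\Lambda w=(Lw+lB'w)'+\big((l-1)A'-lB''\big)w.
\]
Differentiating \eqref{diff} for $j=l-1$ in the sense of distributions gives
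\[
\Lambda z=h:=-\sum_{q=2}^l\binom lqA^{(q)}v^{(l-q)}-\sum_{q=2}^{l+1}\binom{l+1}qB^{(q)}v^{(l+1-q)}.
\]
For $2\le q\le l+1$, the function $v^{(l+1-q)}$ is bounded in $H^{q-1}$. Hence the first sum is Lipschitz with values in $V'$ by \eqref{A2}, and the second is bounded in $V_m$ by \eqref{B1} and \eqref{product}. Thus $h\in\cR(T)$.

For $\tilde z=u_l+\int_0^tp\,ds$, the equation $\Lambda\tilde z=h$ reads
\[
Lp+(l+1)B'p+lA'\int_0^tp\,ds=h-lA'u_l.
\]
Since $A''$ is bounded in $\mathcal L(V,V')$ by \eqref{A2}, Lemma \ref{basic}(b) provides a solution $p\in\cX^1(T)$ with $p(0)=u_{l+1}$ and $Mp'(0)=(\rho y_{l+2},0)$. Both $L\tilde z+lB'\tilde z$ and $Lz+lB'z$ are continuous in $V'$, the latter by \eqref{diff}. They agree at $t=0$ because $G_l(\bu)=0$. So $d=\tilde z-z$ has zero initial data and solves
\[
Ld+lB'd+\int_0^t\big((l-1)A'-lB''\big)d\,ds=0.
\]
By Lemma \ref{basic}(b), $d=0$. Therefore $v^{(l)}=p\in\cX^1(T)$.

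For $j=l-1,\dots,0$ in turn, we write \eqref{diff} as
\begin{equation}\label{ell-eq}
Av^{(j)}=-Mv^{(j+2)}-Bv^{(j+1)}-f_j-g_j.
\end{equation}
The term $f_j$ is continuous in $Y^{l+1-j}$ by \eqref{A1} and $v\in\cX^l(T)$. The other terms on the right are continuous in $H^{l-1-j}$, by the preceding steps and \eqref{product}. Lemma \ref{elliptic}(a), applied also to differences in time, gives $v^{(j)}\in C([0,T];V^{l+1-j})$. Thus $v\in\cX^{l+1}(T)$.
\end{proof}

\section{The a priori estimate}\label{apriori}

In this section $C_0$ denotes constants which depend on $\cO$ and on a bound for the norm of $\bu$, but not on $R$.

\begin{Lemma}\label{contraction}
For each sufficiently large $R$ there is $T_R>0$ such that $\cS$ is a strict contraction of $\cB_R(T)$ for all $T\le T_R$. The choice of $R$ and $T_R$ is uniform for bounded sets of data with $u_0\in\frac12\cO$.
\end{Lemma}

\begin{proof}
Let $v=\cS\bar v$ and $N(t)=|v|_n(t)$. The derivative $f_j'$ is a sum of terms $A^{(q)}v^{(j+1-q)}$ with $1\le q\le j+1$. So \eqref{A1}, \eqref{B1} and \eqref{product} imply
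\begin{equation}\label{comm}
\sum_{j=0}^{n-1}\|f_j'\|_{Y^{n-j}}+\sum_{j=0}^{n-2}\|g_j'\|_{n-j-1}+\|g_{n-1}\|_1\le C_RN.
\end{equation}
The initial values of $f_j$ and $g_j$ are determined by $\bu$. Hence \eqref{basic-est}, applied to \eqref{diff} with $j=n-1$, gives
\[
|v^{(n-1)}|_1(t)\le e^{C_Rt}\Big(C_0+C_R\int_0^tN\,ds\Big).
\]
For $j\le n-2$ we apply Lemma \ref{elliptic}(a) to \eqref{ell-eq}. Its constant is independent of $R$, since $\|\bar u\|_n\le\|u_0\|_n+1$. We bound $f_j$, $g_j$ and $\|v^{(j)}\|_1$ by integration in time and obtain
\[
\|v^{(j)}(t)\|_{n-j}\le C_0\big(1+\|Mv^{(j+2)}(t)\|_{n-j-2}+\|v^{(j+1)}(t)\|_{n-j-1}\big)+C_R\int_0^tN\,ds.
\]
Descending induction on $j$ yields $N(t)\le e^{C_Rt}(C_0+C_R\int_0^tN\,ds)$. If $R\ge2C_0$ and $T$ is small, Gronwall's lemma gives $N\le R$. Thus $\cS$ maps $\cB_R(T)$ into itself.

Let $v_i=\cS\bar v_i$ for $i=1,2$. The difference $d=v_1-v_2$ has zero initial data and satisfies
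\[
L_1d+B_1'd=-(A_1-A_2)v_2-\big((B_1-B_2)v_2\big)'.
\]
The functions $\bar v_i$, $v_2$ and $v_2'$ are bounded in $H^3$. We use \eqref{multi} with $l=3$ and \eqref{product}, measuring the differences in $H^1$. This bounds the right-hand side in $\cR(t)$ by $C_R\int_0^t(\|\bar u_1-\bar u_2\|_1+\|\bar v_1-\bar v_2\|_1)\,ds$. Lemma \ref{basic} and Gronwall's lemma now give
\begin{equation}\label{lip}
\|v_1(t)-v_2(t)\|_1\le C_R\int_0^t\|\bar v_1-\bar v_2\|_1\,ds,
\end{equation}
and we choose $T_R$ with $C_RT_R<1$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

Let $v$ be the fixed point of $\cS$ and $u=u_0+\int_0^tv\,ds$. Proposition \ref{regular} gives $v\in\cX^n(T)$. By \eqref{iter}, the left-hand side of \eqref{ext} is constant in time. It vanishes because $G_0(\bu)=0$. In particular,
\[
\cF(u)=-Mv'-B(u)v\in C([0,T];Y^{n+1}).
\]
Lemma \ref{elliptic}(b) yields $u\in C([0,T];H^k)$, so that $u\in\cX^k(T)$. By \eqref{heat} we have $|m|=1$, and $u$ solves \eqref{motion}. Since $u(t)\in\cO$, each $u(t)$ is a stable configuration. The time derivatives of $u$ at any time form a datum of order $k$, so the construction can be restarted. Together with Section \ref{unique}, this proves (a).

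To prove (c), let $T_m<\infty$ and let $|u|_5$ be bounded. Then $u'$ is bounded in $H^4$, so $u(t)$ has a limit $u_*$ in $H^4$. Suppose that $u_*$ is a stable configuration. With the ball $\cO$ centered at $u_*$, we have $u(t)\in\frac12\cO$ on some interval $[t_0,T_m)$. We claim that a bound for $|u|_{l+1}$ on this interval implies one for $|u|_{l+2}$, provided that $4\le l\le k-2$.

We use \eqref{diff} with $\bar u=u$ and $v=u'$, and put $N=|v|_{l+1}$. The function $f_l'$ is a sum of terms
\[
D^r\cF(u)[v^{(i_1)},\dots,v^{(i_r)}],\qquad i_1\ge\dots\ge i_r,\quad i_1+\dots+i_r\le l.
\]
Terms with $i_1=0$ are bounded. Otherwise we measure $v^{(i_1)}$ in $H^{l-(i_1-1)}$, where it is bounded by $N$. The other factors are measured in $H^{l-i_s}$, where they are bounded by assumption. Thus \eqref{multi} gives $\|f_l'\|_{V'}\lesssim1+N$. In the same way, \eqref{product} gives $\|g_l\|_1\lesssim1+N$. For $j\le l-1$, the sum $f_j+g_j$ is bounded in $Y^{l+1-j}$ in terms of $|u|_{l+1}$ alone. Applying \eqref{basic-est} to $v^{(l)}$ and Lemma \ref{elliptic}(a) to \eqref{ell-eq} for $j=l-1,\dots,0$, we arrive at
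\[
N(t)\lesssim1+\int_{t_0}^tN\,ds.
\]
So $N$ is bounded, and Lemma \ref{elliptic}(b) bounds $\|u\|_{l+2}$. This proves the claim.

It follows that $|u|_k$ is bounded on $[t_0,T_m)$. By Lemma \ref{contraction}, the solution can then be continued for a fixed time from any $t\in[t_0,T_m)$. This contradicts the maximality of $T_m$ and proves (c). The last assertion of Theorem \ref{main} follows from (c) and uniqueness.

\section{Uniqueness}\label{unique}

\begin{Lemma}
Let $u,\tilde u\in\cX^5(T)$ solve \eqref{motion} with the same $(y_0,y_1,m_0)$, and let $u(t)$ be stable for all $t$. Then $u=\tilde u$.
\end{Lemma}

\begin{proof}
Let $t_0$ be maximal with $u=\tilde u$ on $[0,t_0]$, and suppose that $t_0<T$. After a translation, $t_0=0$. Both functions solve \eqref{ext}, and by \eqref{compat} they have the same datum of order $5$. Take $u_*=u(0)$ and $k=5$. For large $R$ and small $T'$, both $u'$ and $\tilde u'$ belong to $\cB_R(T')$. Differentiating \eqref{ext} shows that both are fixed points of $\cS$. They coincide by Lemma \ref{contraction}, contrary to the choice of $t_0$.
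\end{proof}

\section{Continuity of the flow map}\label{cont}

We prove Theorem \ref{main}(b). On a compact subinterval of $[0,T_m)$, the norm $|u|_k$ is bounded and the trajectory is covered by finitely many balls $\frac12\cO$. It therefore suffices to prove convergence on $[0,T/2]$, where $T$ is the uniform time from Lemma \ref{contraction}, and to repeat the argument finitely many times.

For large $i$, the solutions $u^i$ are bounded in $\cX^k(T)$. Let $v^i=(u^i)'$. The proof of \eqref{lip} applies to $v^i-v$, with an additional term $o(1)$ due to the data and the parameters. Hence $v^i\to v$ in $C([0,T];V)$ and, by interpolation, in $C([0,T];H^3)$. By \eqref{multi} with $l=3$,
\begin{equation}\label{coeff}
A^i\to A\ \text{ in }C^1([0,T];\mathcal L(V,V')),\qquad B^i\to B\ \text{ in }C^1([0,T];W^{1,\infty}).
\end{equation}

Put $N_i=|v^i-v|_n$, so that $\|u^i-u\|_n\le o(1)+\int_0^tN_i\,ds$. We subtract the multilinear expressions in \eqref{comm} for $u^i$ and $u$, changing one argument at a time. The differences are bounded, in the same norms, by $C(N_i+\|u^i-u\|_n)+o(1)$. For $p=v^{(n-1)}$ and $p^i=(v^i)^{(n-1)}$ we thus have
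\[
\|L^ip^i-Lp\|_{\cR(t)}\le o(1)+C\int_0^tN_i\,ds.
\]
Let $p_\delta$ be given by Lemma \ref{basic}(c), and write
\[
L^i(p^i-p_\delta)=(L^ip^i-Lp)+(Lp-Lp_\delta)+(L-L^i)p_\delta.
\]
For fixed $\delta$, the last term tends to zero in $\cR(T/2)$ by \eqref{coeff}. We apply \eqref{basic-est} and let $\delta=\delta(i)$ tend to zero sufficiently slowly. This gives
\[
|p^i-p|_1(t)\le o(1)+C\int_0^tN_i\,ds,\qquad t\le T/2.
\]
Next we subtract the equations \eqref{ell-eq}. The coefficients contribute $(A^i-A)v^{(j)}$ and $(B^i-B)v^{(j+1)}$, which are bounded in $Y^{n-j}$ by $C\|u^i-u\|_n+o(1)$. Lemma \ref{elliptic}(a) and descending induction on $j$ yield $N_i(t)\le o(1)+C\int_0^tN_i\,ds$. Hence $N_i\to0$ uniformly. Finally, \eqref{ext} and Lemma \ref{elliptic}(b) give $u^i\to u$ in $C([0,T/2];H^k)$. This completes the proof of Theorem \ref{main}.

\appendix

\section{Derivatives of the energy}\label{app-energy}

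Let $\Omega^+=\R^3\setminus\overline\Omega$ and $\bH^j=H^j(\Omega)\oplus H^j(\Omega^+)$. Gradients are taken separately on the two sides of $\partial\Omega$. Let $\cU$ and $\cT$ be finite products of the spaces
\[
H^1(\Omega),\qquad H_0^1(\Omega^+),\qquad H^1_\Gamma=\{X\in H^1(\R^3):X|_\Gamma=0\},\qquad\dot H^1(\R^3).
\]
In all densities below, components in $\dot H^1(\R^3)$ occur only through their gradients. Let $\cU^j=\{U\in\cU:\nabla U\in\bH^{j-1}\}$. Let $\cY^j\subset\cT'$ consist of the functionals $\Theta\mapsto\int f_0\cdot\Theta+f_1:\nabla\Theta$ with $f_0,f_1\in\bH^{j-1}$. The following version of Nirenberg's difference quotient argument allows more equations than unknowns.

\begin{Lemma}\label{trans}
Let $l\ge4$. Let $b(U,\Theta)$ be the integral of a bilinear expression in $(U,\nabla U)$ and $(\Theta,\nabla\Theta)$ whose coefficients on each side are constants plus $H^{l-1}$ functions. Assume that
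\begin{equation}\label{infsup}
\|U\|_\cU\lesssim\|b(U,\cdot)\|_{\cT'}+\|U\|_{L^2(\Omega)}\qquad\text{for all }U\in\cU.
\end{equation}
If $U\in\cU$ and $b(U,\cdot)\in\cY^j$ with $1\le j\le l$, then $U\in\cU^j$ and $\|U\|_{\cU^j}\lesssim\|b(U,\cdot)\|_{\cY^j}+\|U\|_\cU$.
\end{Lemma}

\begin{proof}
Let $j\ge2$ and assume the result for $j-1$. Let $Z$ be a smooth vector field on $\R^3$ which is tangent to $\partial\Omega$ and constant outside a compact set. Its flow $\chi_s$ preserves $\cU$ and $\cT$. The coefficients of $b$ are Lipschitz on each side, so a change of variables gives $\|b(U\circ\chi_s-U,\cdot)\|_{\cT'}=O(s)$. By \eqref{infsup}, $ZU\in\cU$. The densities of $b(ZU,\cdot)$ are of two kinds. They contain at most one derivative of the densities of $b(U,\cdot)$, or they are products of $(U,\nabla U)$ with at most one derivative of a coefficient. Since $l-2\ge2$, \eqref{product} gives $b(ZU,\cdot)\in\cY^{j-1}$. Hence $ZU\in\cU^{j-1}$.

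It remains to estimate $\partial_\nu^2U$ in a collar of $\partial\Omega$. On each side, $U$ solves a second order system with a principal symbol $\sigma(x,\vartheta)$. Insert $\lambda^{-1}\theta(x)e^{i\lambda\vartheta\cdot x}U_0$ into \eqref{infsup}, where $|\vartheta|=1$ and $\theta$ has compact support in that side. Letting $\lambda\to\infty$ and then localizing $\theta$ gives $|U_0|\lesssim|\sigma(x,\vartheta)U_0|$. So $\sigma(x,\nu)$ has the left inverse $(\sigma^T\sigma)^{-1}\sigma^T\in H^{l-1}$ in the collar. The system and the tangential regularity show that $\sigma(x,\nu)\partial_\nu^2U\in H^{j-2}$ on each side. Thus $\partial_\nu^2U\in H^{j-2}$, with the asserted bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{smooth}]
\emph{Step 1.} Lemmas \ref{smooth} and \ref{elliptic} are invariant under smooth changes of the reference domain, which only alter $W$, $\rho$ and $y_\Gamma$. Extend $y_*$ to an $H^4$ embedding of a neighborhood of $\overline\Omega$. Let $\theta$ be a cutoff in this neighborhood with $\theta=1$ on $\overline\Omega$, and let $\gamma$ be smooth and $C^1$-close to $y_*$. Then $\hat y_*=\mathrm{id}+(\theta(y_*-\gamma))\circ\gamma^{-1}$ is a diffeomorphism of $\R^3$. Replacing $\Omega$ by $\gamma(\Omega)$, we may assume that $\hat y_*$ extends $y_*$.

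Let $\cH\xi\in H^1(\R^3)$ be the extension of $\xi$ with $(1-\Delta)\cH\xi=0$ in $\Omega^+$. Then $\cH:H^j(\Omega)\to\bH^j$ is bounded for $j\ge1$. Fix a smooth map $\gamma_0$ which is $H^4$-close to $\hat y_*$ and equals the identity outside a compact set. Put $\hat y=\gamma_0+\cH(y-\gamma_0)$. If $\cO$ is small, then $\hat y-\hat y_*$ has a small Lipschitz constant. So $\hat y$ is a bi-Lipschitz map of $\R^3$ onto itself which extends $y$.

\emph{Step 2.} Define $\ell(P,q,p)=P^{-1}q\cdot p-\frac12|P^{-T}p|^2\det P$. By \eqref{potential} and a change of variables,
\begin{equation}\label{max}
S(u)=\max_{\Phi\in\dot H^1(\R^3)}\int_{\R^3}\ell(\nabla\hat y,1_\Omega\rho m,\nabla\Phi)\,dx.
\end{equation}
The maximizer $\Phi(u)=\varphi\circ\hat y$ solves a coercive scalar equation, to which Lemma \ref{trans} applies. Hence $u\mapsto\nabla\Phi(u)\in\bH^{l-1}$ is smooth on $\cO\cap H^l$ for $l\ge4$. The derivative $D^r\Phi(u)[w_1,\dots,w_r]$ solves the same equation with a right-hand side in divergence form. Its density is a sum of products of a smooth function of $(x,\nabla\hat y,m)$, factors $\nabla\cH\xi_i$ or $\eta_i$, and at most one factor $\nabla D^s\Phi(u)[\dots]$ with $s<r$. Each $w_i=(\xi_i,\eta_i)$ occurs exactly once in each product. By induction on $r$, \eqref{product} with $\sigma=l-1$ and Lemma \ref{trans} give
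\begin{equation}\label{Phi}
\|\nabla D^r\Phi(u)[w_1,\dots,w_r]\|_{\bH^{l-1-a}}\le C(\|u\|_l)\prod_i\|w_i\|_{l-a_i}.
\end{equation}
This includes $l=3$, because $\cO$ is bounded in $H^4$.

\emph{Step 3.} Since $\Phi$ is a critical point in \eqref{max},
\begin{equation}\label{DS}
DS(u)\zeta=\int_{\R^3}\ell_P:\nabla X\,dx+\int_\Omega\rho\,\ell_q\cdot\eta\,dx
\end{equation}
for $X=\cH\xi$. The value of \eqref{max} does not depend on the extension of $y$. Varying the extension shows that $\di\ell_P=0$ in $\Omega^+$. Therefore \eqref{DS} holds for every extension $X\in H^1(\R^3)$ of $\xi$.

By \eqref{Phi} and \eqref{product}, the $r$-th derivatives of $\ell_P$ and $\ell_q$ with respect to $u$ obey the bound in \eqref{Phi}. Those of $\ell_P$ remain divergence free in $\Omega^+$. A divergence free field $\Sigma\in H^{j-1}(\Omega^+)$ defines an element $\zeta\mapsto\int_{\Omega^+}\Sigma:\nabla\cH\xi$ of $Y^j$. This is clear for $j=1$. For $j\ge2$, extend $\Sigma$ to $H^{j-1}(\R^3)$ and write the functional as $-\int_\Omega(\di\Sigma\cdot\xi+\Sigma:\nabla\xi)$. This proves \eqref{multi} for $DS$. For the local terms it follows directly from \eqref{product}. The same proof applies with $m/|m|$ in place of $m$.
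\end{proof}

\begin{proof}[Proof of Lemma \ref{elliptic}]
Let $\pi(m)=m/|m|$. At a configuration we have
\[
D^2\tilde E(u)[\zeta,\zeta]=D^2E(u)[(\xi,\eta^\top),(\xi,\eta^\top)]+\|\nabla(m\cdot\eta)\|_0^2+DE(u)\big(0,d^2\pi(m)[\eta,\eta]\big).
\]
The last term is $O(\|\eta\|_1\|\eta\|_0)$. So \eqref{stable} and \eqref{garding} are equivalent. By Lemma \ref{smooth}, \eqref{garding} is an open condition in $u$ and $\mu$.

(a) We turn the problem into a local one by treating $\hat y$ and $\Phi$ as unknowns. Let
\[
\cU=(H^1_\Gamma)^3\times H^1(\Omega)^3\times\dot H^1(\R^3),\qquad\cT=\cU\times H^1_0(\Omega^+)^3.
\]
For $\bU=(\hat y,m,\Phi)$, let $I(\bU)$ be the sum of $\mu\int\ell(\nabla\hat y,1_\Omega\rho\,\pi(m),\nabla\Phi)$ and the local part of $\tilde E(\hat y|_\Omega,m)$. For $\Theta=(X,\eta,\Psi,X^+)\in\cT$ put
\[
\cN(\bU)\Theta=D_{(\hat y,m)}I(\bU)(X,\eta)+\int_{\R^3}\ell_p\cdot\nabla\Psi\,dx+(\hat y-\gamma_0,X^+)_{H^1(\Omega^+)}.
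\]
Let $\bU(u)$ consist of the extension $\hat y$ chosen above, $m$, and $\Phi(y,\pi(m))$. Since \eqref{DS} holds for all extensions,
\begin{equation}\label{local}
\cN(\bU(u))\Theta=\la\cF(u),(X|_\Omega,\eta)\ra\qquad\text{for all }\Theta\in\cT.
\end{equation}
Thus $b=D\cN(\bU(u))$ satisfies $b(D\bU(u)w,\Theta)=\la D\cF(u)w,(X|_\Omega,\eta)\ra$ for $w\in V$. Part (a) follows from Lemma \ref{trans} once \eqref{infsup} is verified.

Let $U=(X,\eta,\Psi)\in\cU$, $w=(X|_\Omega,\eta)$ and $\varepsilon=\|b(U,\cdot)\|_{\cT'}$. Then $U-D\bU(u)w=(X_0,0,\Psi_0)$ with $X_0\in H_0^1(\Omega^+)$. Testing $b(U,\cdot)$ with $(0,0,0,X_0)$ gives $\|X_0\|_{H^1}\lesssim\varepsilon$. Testing with $(0,0,\Psi_0,0)$ then gives $\|\nabla\Psi_0\|_{L^2}\lesssim\varepsilon$. Testing with $(\cH(X|_\Omega),\eta,0,0)$ finally gives $\la D\cF(u)w,w\ra\lesssim\varepsilon\|w\|_1$. Now \eqref{garding} implies \eqref{infsup}.

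(b) Let $\gamma_1$ be a smooth map which equals $y_\Gamma$ on $\Gamma$ and the identity outside a compact set. Then $U=\bU(u)-(\gamma_1,0,0)\in\cU^l$. On each side, the densities of $\cN$ are smooth functions of $(x,U,\nabla U)$, independent of $x$ for large $|x|$. Let $Z$ and $\chi_s$ be as in the proof of Lemma \ref{trans}. Test \eqref{local} with $\Theta\circ\chi_{-s}$, change variables, and differentiate at $s=0$. We find
\[
b(ZU,\cdot)=h_1+h_2.
\]
Here $h_1\in\cY^l$ depends linearly and boundedly on $\cF(u)\in Y^{l+1}$. The densities of $h_2$ are smooth functions of $(x,U,\nabla U)$ which vanish for large $|x|$, so $h_2\in\cY^l$. Lemma \ref{trans} gives $ZU\in\cU^l$.

In the collar, \eqref{local} expresses $\sigma(x,\nu)\partial_\nu^2U$ as an affine function of the derivatives $\nabla ZU$ and of the interior density of $\cF(u)$. These lie in $H^{l-1}$, and the coefficients are smooth functions of $(x,U,\nabla U)$. Applying the left inverse of $\sigma$ gives $u\in H^{l+1}$ and the first estimate. The coefficients in all these equations, and the densities of $h_2$, are Lipschitz functions of $u$ from bounded subsets of $\cO\cap H^l$ into $\bH^{l-1}$. Subtracting the equations for $u$ and $\tilde u$ gives the second estimate.
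\end{proof}

\section{The stability condition}\label{app-stable}

\begin{proof}[Proof of Proposition \ref{examples}]
The second variation of $\int W_0$ equals $\int\partial_P^2W_0[\nabla\xi,\nabla\xi]$ up to $O(\|\zeta\|_1\|\zeta\|_0)$.

(a) By density, let $\xi\in C_c^\infty(\Omega)$ and let $\eta$ be smooth. The classical G{\aa}rding inequality bounds the above integral from below by $c\|\xi\|_1^2-C\|\xi\|_0^2$. For small $\tau$, the map $\mathsf m_\tau=(m+\tau\eta)\circ(y+\tau\xi)^{-1}$ is defined on the fixed domain $y(\Omega)$. With $X=\xi\circ y^{-1}$, its derivatives at $\tau=0$ are
\[
\dot{\mathsf m}=\eta\circ y^{-1}-X\cdot\nabla\mathsf m_0,\qquad\ddot{\mathsf m}=-2X\cdot\nabla\dot{\mathsf m}-\nabla^2\mathsf m_0(X,X).
\]
Since $\ddot{\mathsf m}$ has compact support, the second variation of the exchange energy is
\[
\kappa\int_{y(\Omega)}|\nabla\dot{\mathsf m}|^2-\Delta\mathsf m_0\cdot\ddot{\mathsf m}\,dz=\kappa\int_{y(\Omega)}|\nabla\dot{\mathsf m}|^2\,dz+O(\|\zeta\|_1\|\zeta\|_0).
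\]
The last integral controls $\|\nabla\eta\|_0^2$ up to $C\|\xi\|_1^2$. Finally, with the potential $\varphi$ of $u$,
\[
S(u+\tau\zeta)\ge\int_\Omega\rho\,(m+\tau\eta)\cdot\nabla\varphi(y+\tau\xi)\,dx-\frac12\int_{\R^3}|\nabla\varphi|^2\,dz,
\]
with equality at $\tau=0$. By Appendix \ref{app-energy} and $u\in H^5$, we have $\varphi\in C^3(y(\overline\Omega))$. Comparing second derivatives gives $D^2S(u)[\zeta,\zeta]\ge-C\|\zeta\|_0^2$. The three bounds imply \eqref{stable}.

(b) By Young's inequality, the second variation of the exchange energy is at least $\kappa(c(u)\|\nabla\eta\|_0^2-C(u)\|\xi\|_1^2)$ with $c(u)>0$. Since $\ell$ contains no derivative of $m$, \eqref{DS} gives $|D^2S(u)[\zeta,\zeta]|\le C(u)(\|\xi\|_1^2+\|\eta\|_0^2)$. The claim follows.
\end{proof}

\begin{Prop}\label{necessity}
Let $u$ be a configuration, $A=D\cF(u)$, $B=B(u)$ and $L=M\partial_t^2+B\partial_t+A$. Assume that \eqref{garding} holds for $\zeta\in V_m$, as it does for \eqref{standard}. Then $u$ is stable if and only if
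\[
|p|_1(1)\lesssim\|Lp\|_{W^{1,1}(0,1;V')}
\]
for all $p\in C^\infty([0,1];V)$ which vanish near $t=0$.
\end{Prop}

\begin{proof}
Stability implies the estimate by Lemma \ref{basic}. For the converse, write $\|\zeta\|_{(\lambda)}=\|\zeta\|_1+\lambda\|\xi\|_0$, $\Pi\zeta=(0,\eta)$, and
\[
P_\lambda=\lambda^2M+\lambda B+A,\qquad Q_\lambda=\lambda^2M+\lambda\Pi+A.
\]
Take $p=\chi(t)e^{\lambda(t-1)}\zeta$, where $\chi=0$ near $0$ and $\chi=1$ on $[\frac12,1]$. The terms with derivatives of $\chi$ are exponentially small, so $\|\zeta\|_{(\lambda)}\lesssim\|P_\lambda\zeta\|_{V'}$ for large $\lambda$. We transfer this bound to the symmetric operator $Q_\lambda$.

Let $Q_\lambda\zeta=f$. Then $P_\lambda\zeta=f+h$ with $h=\lambda(B-\Pi)\zeta$. A spectral projection of the Neumann Laplacian splits $h=h_1+h_2$ with $h_2\in V_m$, $\|h_1\|_{V'}\lesssim\lambda^{-1/2}\|h\|_0$ and $\|h_2\|_1\lesssim\lambda^{1/2}\|h\|_0$. Define $q\in V_m$ by $\lambda Bq=h_2$. Then $P_\lambda(\zeta-q)=f+h_1-Aq$, and so
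\begin{equation}\label{nec1}
\|\zeta\|_{(\lambda)}\lesssim\|f\|_{V'}+\lambda^{1/2}\|\eta\|_0.
\end{equation}

To estimate $\eta$, let $w\in V_m$ solve $\la(A+\lambda)w,\theta\ra=\la\Pi\zeta,\theta\ra$ for all $\theta\in V_m$. Then $\lambda\|w\|_0+\lambda^{1/2}\|w\|_1\lesssim\|\eta\|_0$. The nonlocal part of the form of $A$ on $V_m$ is bounded in $L^2$, so Lemma \ref{trans} gives $\|w\|_2\lesssim\|\eta\|_0$. By symmetry,
\[
\|\eta\|_0^2=\la f,w\ra-\la Aw,(\xi,0)\ra.
\]
Represent $Aw$ as $(z,\cdot)_{H^1}$ with $z\in V$. By \eqref{multi} and elliptic regularity, $\|z\|_j\lesssim\|w\|_j$ for $j=1,2$. Integration by parts and the trace inequality yield
\[
|\la Aw,(\xi,0)\ra|\lesssim\|z\|_2\|\xi\|_0+\big(\|z\|_1\|z\|_2\|\xi\|_0\|\xi\|_1\big)^{1/2}\lesssim\lambda^{-3/4}\|\eta\|_0\|\zeta\|_{(\lambda)}.
\]
Thus $\lambda^{1/2}\|\eta\|_0\lesssim\|f\|_{V'}+\lambda^{-1/4}\|\zeta\|_{(\lambda)}$. Together with \eqref{nec1}, this gives a $\lambda_1$ such that
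\[
\|\zeta\|_{(\lambda)}+\lambda^{1/2}\|\eta\|_0\lesssim\|Q_\lambda\zeta\|_{V'}\qquad\text{for }\lambda\ge\lambda_1.
\]

Hence the symmetric operator $Q_\lambda$ is invertible for $\lambda\ge\lambda_1$, and $Q_\lambda^{-1}f\to0$ weakly in $V$ as $\lambda\to\infty$. The function $\lambda\mapsto\la f,Q_\lambda^{-1}f\ra$ is nonincreasing, since $\partial_\lambda Q_\lambda\ge0$. It tends to zero, so it is nonnegative. Thus $Q_{\lambda_1}$ is nonnegative and invertible, and therefore coercive. This is \eqref{garding}.
\end{proof}

\section{Construction of initial data}\label{app-data}

\begin{Prop}\label{data}
Let $\bu$ be a datum of order $k\ge5$ for $(\alpha,\mu)$, with smooth components and with $u_0$ stable. Then there are data of order $k$ for all nearby parameters, which tend to $\bu$ as the parameters tend to $(\alpha,\mu)$. Moreover, $\bu$ belongs to an infinite-dimensional family of data for $(\alpha,\mu)$.
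\end{Prop}

\begin{proof}
We first drop the condition $|m_0|=1$. We claim that the derivative of $(G_0,\dots,G_{k-2})$ at $\bu$ maps onto $\prod_jY^{k-j}$. On $(p_0,\dots,p_{k-1},\xi_k)$, with $p_k=(\xi_k,0)$, it acts by
\[
DG_j(\bu)p=Mp_{j+2}+B(u_0)p_{j+1}+(D\cF(u_0)+C_j)p_j+\sum_{i<j}A_{ji}p_i.
\]
Here $C_j$ is a smooth matrix function, and $A_{ji}:V^l\to Y^l$ is bounded for all $l$.

Consider first all $p_j$ in $V$. The restriction to $(p_0,\dots,p_{k-2})$, with values in $(V')^{k-1}$, is a compact perturbation of an invertible triangular operator by \eqref{garding}. So its range is closed and has finite codimension. Let $(\theta_0,\dots,\theta_{k-2})$, with $\theta_j\in V$, annihilate the full range. Varying $\xi_k$ gives $M\theta_{k-2}=0$. Varying $p_{k-1}$ gives $M\theta_{k-3}+B(u_0)^T\theta_{k-2}=0$, that is, $\theta_{k-2}=0$ and $M\theta_{k-3}=0$. Continuing with $p_{k-2},\dots,p_1$, we find that all $\theta_j$ vanish. So the derivative maps onto $(V')^{k-1}$. If the right-hand sides lie in $Y^{k-j}$, then Lemma \ref{elliptic}(a) gives $p_j\in V^{\min(l,k-j)}$ for all $l$, by induction on $l$ and, for fixed $l$, on $j$. This proves the claim.

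The same argument shows that every $\xi_k$ in a subspace of finite codimension of $L^2$ occurs in the kernel. The implicit function theorem now gives both assertions, apart from the condition $|m_0|=1$. To restore it, replace the $m_j$ by the formal time derivatives of $m/|m|$. This leaves the $y_j$ unchanged. It preserves \eqref{compat}, because \eqref{ext} decouples into \eqref{motion} for $(y,m/|m|)$ and \eqref{heat}.
\end{proof}

Proposition \ref{data} applies to every smooth stable equilibrium, for any $\mu$. To obtain large data, suppose that $W_P$, $W_y$, $W_G$ and $\bar m\times W_m$ vanish at a configuration $(\mathrm{id},\bar m)$ with constant $\bar m$. For $\mu=0$, let $(y_0,m_0)$ be any smooth configuration and $y_1$ any smooth velocity such that $(y_0,y_1,m_0)=(\mathrm{id},0,\bar m)$ near $\partial\Omega$. These define data of all orders. Whenever $u_0$ is stable, Proposition \ref{data} continues such a datum to small $\mu>0$.

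\end{document}
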